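\documentclass[prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}
\title{On the Gauss-Bonnet Dilaton and the Central Singularity in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In five dimensions the Gauss-Bonnet term makes the force near a mass point
proportional to the radius, but it leaves a weak singularity. We show that in
four dimensions a dilaton coupled to this term can remove the singularity
altogether. We give an explicit action, with second order field equations on
every background, which has for each mass $M>0$ an exact asymptotically flat
solution that is analytic everywhere, the centre included. Above a critical
mass it is a black hole. No integration constant is tuned: it is the only
static spherical solution of mass $M$ that approaches the vacuum, and there is
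none of negative mass. It forms in a finite time, through an exact collapse,
from smooth data without trapped spheres. When the coupling runs with the
dilaton gradient, the curvature of the static solutions has a bound
independent of $M$. Both uniqueness and regularity at large mass are lost if
the Gauss-Bonnet coupling is switched off. Stability is not established.
\end{abstract}

\maketitle

Gravity is its own source, and in Einstein's theory nothing limits this
feedback: the curvature around a mass point grows without bound. It is natural
to look for a remedy in terms of higher order in the curvature. If the field
equations are to stay of second order there is very little choice \cite{love},
and the first candidate is the Gauss-Bonnet (GB) invariant
${\cal G}=R_{\mu\nu\sigma\tau}R^{\mu\nu\sigma\tau}-4R_{\mu\nu}R^{\mu\nu}+R^2$.
Dadhich \cite{dad} stressed what it does to the five dimensional black hole of
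Boulware and Deser \cite{bd}. Near the centre the force becomes proportional
to $r$, the metric stays finite, and the Kretschmann scalar diverges only as
$r^{-4}$. He asked whether this softening could be carried over to four
dimensions, for instance by coupling ${\cal G}$ to a dilaton.

For the softening the answer is now known. The four dimensional limit of GB
gravity \cite{gl} is realized by a scalar-tensor theory \cite{4d}, whose black
hole has a finite metric and a Kretschmann scalar growing as $r^{-3}$. Removing
the singularity has proved harder. In five or more dimensions an infinite tower
of curvature terms removes it for every mass \cite{bch}. The same is achieved
in four dimensions by Lagrangians that are not polynomial in the curvature
\cite{ccz,bchm,bcr}, but then, by Lovelock's theorem, the equations cannot be
of second order on general backgrounds. Degenerate scalar-tensor theories with
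regular black holes \cite{bcch} also have higher order equations. Where the
second order is kept, the results are more limited. A tower of scalar-tensor
terms has given regular black holes with planar horizons \cite{fer}, the
spherical case being left open \cite{bchm}. The vector-tensor holes of
\cite{ef} are regular only when two integration constants are related. The
holes of \cite{bak,bni}, which can be mapped to second order theories by a
disformal transformation \cite{ciln}, are regular only when the scalar charge
is matched to the mass. For a scalar field that depends on $r$ alone there are
no-go theorems, which cover the GB coupling \cite{dt,peng}.

Is there then a four dimensional theory, with one scalar field and second order
equations, in which a static spherical mass is \emph{forced} to be regular,
however large it is? We construct one, to our knowledge the first. We let the
dilaton grow linearly in time, a device introduced for black holes in
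\cite{muk,bc}, which puts it outside the theorems of \cite{dt,peng}. We first
find the solution, then prove that it is unique, and finally show that it forms
by collapse.

Set $G=c=1$, $Y=-\nabla_\mu\phi\nabla^\mu\phi>0$ and
$\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. Subscripts $Y$, $N$, $y$, $\rho$,
$b$, $k$ will denote derivatives. The action is
\begin{align}\label{action}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\Big\{&R+G_2(Y)+G_3(Y)\Box\phi
+G_5(Y)G^{\mu\nu}\phi_{\mu\nu}\nonumber\\
&-\tfrac13G_{5Y}\big[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}
+2\phi_\mu{}^\nu\phi_\nu{}^\sigma\phi_\sigma{}^\mu\big]\Big\},
\qquad G_{5Y}=-\frac{4\alpha(Y)}{Y}.
\end{align}
It belongs to Horndeski's class \cite{horn}, so its equations are of second
order for arbitrary $g_{\mu\nu}$ and $\phi$. For constant $\alpha$ the $G_5$
terms equal $\alpha\phi\,{\cal G}$ up to a total derivative \cite{kyy}. We treat
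two cases together, a constant and a running coupling:
\begin{equation}\label{cases}
{\rm (I)}\quad\alpha=\alpha_0,\qquad\qquad
{\rm (II)}\quad\alpha=\alpha_0\left[1+\frac{(Y-1)^2}{(Y_*-Y)^2}\right]
\quad{\rm for}\ 1<Y<Y_*,
\end{equation}
with $\alpha=\alpha_0$ for $Y\le1$. Here $\alpha_0>0$ is a length and $Y_*>1$.
In case (I) we put $Y_*=\infty$. Let $\ell>0$ be a second length, and let
$B=\sqrt{Y-1}/\ell$ for $Y>1$ and $B=0$ otherwise. The dilaton
self-interactions are defined by $G_2(1)=G_3(1)=0$ and
\begin{equation}\label{defG}
G_2-2YG_{2Y}=6B^2+16B^3\sqrt Y\,(3\alpha+2Y\alpha_Y),\qquad
G_{3Y}=-\frac{2B}{Y^{3/2}}-4B^2\Big(\frac{3\alpha}{Y}+2\alpha_Y\Big).
\end{equation}
They vanish for $Y\le1$, are $C^1$ across $Y=1$, and are analytic for
$1<Y<Y_*$. In case (I) they read, with $\xi=\sqrt{Y-1}$,
\begin{align}
G_2&=-\frac{6}{\ell^2}(\sqrt Y-1)^2
+\frac{16\alpha_0}{\ell^3}\sqrt Y\,(3\xi-3\arctan\xi-\xi^3),\nonumber\\
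G_3&=-\frac4\ell\Big({\rm arsinh}\,\xi-\frac{\xi}{\sqrt Y}\Big)
-\frac{12\alpha_0}{\ell^2}(\xi^2-\ln Y).
\end{align}
The mass appears nowhere in the action. The vacuum is Minkowski space with
$\phi=-t$, for which $Y=1$.

Since its gradient is timelike, the dilaton can serve as a time coordinate,
$\tau=\phi$, with lapse $N=Y^{-1/2}$. We use the known $3+1$ form of
Horndeski's action \cite{glpv}. If $K_{ij}$ is the extrinsic curvature of the
slices along the normal pointing to increasing $\phi$, the Lagrangian in
(\ref{action}) is, up to total derivatives,
\begin{equation}\label{adm}
{\cal L}={}^{(3)}\!R+K_{ij}K^{ij}-K^2+A_2+A_3K
+B_5\,{}^{(3)}\!G^{ij}K_{ij}+NB_{5N}\det(K^i{}_j),
\end{equation}
where $A_2=G_2$, $dA_3=-\sqrt Y\,dG_3$ and $dB_5=-\sqrt Y\,dG_5$. Write
$\lambda=8\alpha$, regarded as a function of $N$, and $y=NB$, so that
$N^2=1-\ell^2y^2$ for $Y\ge1$. Then $B_{5N}=-\lambda/N^2$, and (\ref{defG})
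becomes
\begin{equation}\label{defA}
A_{3N}=-\frac{4y}{N^2}+y^2\Big(\frac{\lambda}{N^3}\Big)_N,\qquad
(NA_2)_N=\frac{6y^2}{N^2}-2y^3\Big(\frac{\lambda}{N^3}\Big)_N .
\end{equation}
With $\kappa=(\lambda/N)_N<0$ and $\Theta=2+\lambda B/N$, these relations give
the two identities
\begin{equation}\label{ids}
A_{3N}=\kappa B^2-\frac{2B\Theta}{N},\qquad
A_{2N}+2BA_{3N}=-\frac{2B^2+A_2}{N}.
\end{equation}

Now take a general spherically symmetric metric,
\begin{equation}\label{metric}
ds^2=-N^2d\tau^2+(w\,dr-u\,d\tau)^2+r^2d\Omega^2,
\end{equation}
where $N,w,u$ depend on $\tau$ and $r$. A dot and a prime denote
$\partial_\tau$ and $\partial_r$. We put
\begin{equation}
s=Nw,\quad h=N^2-u^2,\quad E=\frac{N^2}{s^2},\quad k=\frac{1-E}{r^2},\quad
b=\frac{u}{sr},\quad \psi=k+b^2,\quad \theta=2+\frac{\lambda b}{N}.
\end{equation}
Thus $h=-g_{\tau\tau}$ and $f\equiv g^{rr}=h/s^2=1-r^2\psi$. The eigenvalues
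of $K^i{}_j$ are $(a,b,b)$ with $a=(\dot w+u')/s$. Further,
${}^{(3)}\!R=2(r^3k)'/r^2$ and ${}^{(3)}\!G^{ij}K_{ij}=-ak+bE'/r$. Inserting
these in (\ref{adm}) and dropping total $r$ derivatives gives
$sr^2{\cal L}=L_0+r^2\dot wP$, where
\begin{align}
L_0&=2s+\frac{2(rh)'}{s}+sr^2A_2-uN'\Big(\frac{\lambda}{N^2}+r^2A_{3N}\Big)
+\frac{\lambda uh'}{2Ns^2},\\
P&=A_3-4b-\frac{\lambda b^2}{N}-B_5k .
\end{align}
It is enough to vary $s$, $u$ and $N$. The reduction is legitimate because the
rotation group is compact \cite{pal}. The angular equation follows from the
other three by invariance under radial diffeomorphisms, and the dilaton
equation follows from the Bianchi identity because $\nabla\phi\ne0$. The
Euler-Lagrange expressions of $L_0$ are given by
\begin{align}
{\cal E}_s&=r^2\Big[2\psi+A_2-\frac{\theta h'}{rs^2}\Big],\label{Es}\\
{\cal E}_u&=r^2\Big[DN'-2b\theta\,\frac{s'}{s}\Big],\label{Eu}\\
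N{\cal E}_u+u{\cal E}_N&=r^2\Big[\tfrac12Dh'+rs^2b\,(A_{2N}+2bA_{3N})\Big],
\label{EJ}
\end{align}
where
\begin{equation}
D=\kappa b^2-\frac{\lambda k}{N^2}-A_{3N}.
\end{equation}
In the combination (\ref{EJ}) the variation of $h$ drops out, since
$N\partial_uh+u\partial_Nh=0$.

The couplings (\ref{defG}) were chosen so that two of the three equations are
solved at once. Suppose that the slices are flat and that $b$ is locked to the
dilaton gradient:
\begin{equation}\label{lock}
w=1,\qquad b=B>0,\qquad\mbox{that is,}\qquad s=N,\quad k=0,\quad u=ry .
\end{equation}
The function $y(\tau,r)$ is still free, with values in $0<y<y_*$, where
$\ell y_*=(1-1/Y_*)^{1/2}$. The first identity in (\ref{ids}) gives
$D=2B\Theta/N$, so that ${\cal E}_u=0$. The second turns the right side of
(\ref{EJ}) into $-u{\cal E}_s$, so that ${\cal E}_N=-{\cal E}_s$. Because
$\dot w=0$, the variation of $r^2\dot wP$ is
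$-r^2\dot P\,\delta w=-r^2\dot P(\delta s-\delta N)/N$. All the field equations
therefore reduce to the single one
\begin{equation}\label{single}
N{\cal E}_s=r^2\dot P .
\end{equation}
To simplify it, define
\begin{equation}\label{Zdef}
T=\frac{\Theta}{N},\qquad
Z=\frac{3y^2}{N}+\frac{\lambda y^3}{N^3}+\frac{NA_2}{2}
=\frac N2\,\big(2B^2+A_2+2\Theta B^2\big),\qquad \rho=\sqrt{r^2+\ell^2}.
\end{equation}
By (\ref{defA}), the terms in $dN$ cancel in the differentials of $Z$ and of
$P=A_3-4y/N-\lambda y^2/N^3$. What is left is $dP=-2T\,dy$ and $dZ=3yT\,dy$, so
\begin{equation}\label{Z}
Z(y)=3\int_0^y\Big(\frac{2y}{N}+\frac{\lambda y^2}{N^3}\Big)dy .
\end{equation}
Also $h=1-\rho^2y^2$, whence $h'/r=-2y^2-2\rho yy_\rho$ and
$N{\cal E}_s=r^2(2Z+\frac23\rho Z_\rho)$. Multiply (\ref{single}) by
$y\rho^3/(4r^2)$ and take $t=-\tau$ as the future directed time. We conclude
that
\begin{equation}\label{sol}
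ds^2=-(1-\ell^2y^2)\,dt^2+(d{\bf x}+y\,{\bf x}\,dt)^2,\qquad \phi=-t,\qquad
r=|{\bf x}|,
\end{equation}
is an exact solution if and only if
\begin{equation}\label{transport}
\partial_tm=y\rho\,\partial_\rho m,\qquad m\equiv\tfrac16\rho^3Z(y).
\end{equation}

The static solutions are those with $m$ equal to a constant $M>0$:
\begin{equation}\label{static}
Z(y)=\frac{6M}{(r^2+\ell^2)^{3/2}} .
\end{equation}
The GB term is decisive here. The function $Z$ is analytic, with $Z_y>0$ and
$Z\simeq3y^2$ at small $y$. The $\lambda$ term in (\ref{Z}) makes it diverge as
$y\to y_*$, in case (I) because $N\to0$ and in case (II) because of the pole of
$\alpha$. So $Z$ maps $(0,y_*)$ onto $(0,\infty)$, and (\ref{static})
determines $y$ as an analytic function of $r^2$ on all of $r\ge0$, with $N>0$.
\emph{For every $M>0$, the metric and the dilaton given by (\ref{sol}) and
(\ref{static}) are analytic on the whole of ${\mathbb R}^4$.} In case (I), put
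$\ell y=\sin\eta$. The solution is then
\begin{gather}
ds^2=-\cos^2\!\eta\;dt^2+\Big(dr+\frac r\ell\sin\eta\;dt\Big)^2+r^2d\Omega^2,
\nonumber\\
1-\cos\eta+\frac{4\alpha_0}{\ell}\,(\tan\eta-\eta)
=\frac{M\ell^2}{(r^2+\ell^2)^{3/2}},\qquad 0<\eta<\frac\pi2 .\label{explicit}
\end{gather}
No infinite tower of corrections is needed for this. An algebraic equation of
the type (\ref{static}), with $r$ in place of $\rho$, governs the solutions of
\cite{bd,bch}. The shifted radius $\rho$ also occurs in \cite{bak}.

Let us see what the solution describes. Put $V=Z/T$ and
${\cal D}=\rho\,d/d\rho$. From ${\cal D}Z=-3Z$ we get ${\cal D}y^2=-2V$. The
potential $\Phi=(h-1)/2$ then gives the force
\begin{equation}
-\Phi'=r\,(y^2-V).
\end{equation}
At large $r$ we have $y^2\simeq2M/r^3$ and $V\simeq3y^2/2$. The force is
$-M/r^2$, and $h$ and $f$ both behave as $1-2M/r$, so $M$ is the mass. Near the
centre the force is proportional to $r$, which is the behaviour singled out in
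\cite{dad}, but now no singularity remains. A sphere is trapped when $h<0$,
that is, when $\rho y>1$ or $6M>Z/y^3$. The ratio $Z/y^3$ diverges at both ends
of $(0,y_*)$ and so has a positive minimum, which we call $6M_c$. If $M<M_c$
there is no horizon. If $M>M_c$ the inequality holds for some $y$, and this $y$
is attained at $r>0$ because $\rho>1/y>\ell$. Since $h>0$ both at the centre
and at infinity, we have a black hole with an outer and an inner horizon.

How large can the curvature be? In a static frame the Riemann tensor is
diagonal, with sectional curvatures
\begin{equation}\label{curv}
B^2,\qquad -\frac{f'}{2r},\qquad -\frac{h'}{2rN^2},\qquad
-\frac{1}{2N}\Big(\frac{h'}{N}\Big)' .
\end{equation}
In case (I) they are bounded for each mass, but the central value of $B$ grows
as $M/(4\alpha_0\ell)$ for large $M$. The running coupling stops this growth, by
a mechanism like that of \cite{bch}. We have $f=1-r^2B^2$, $h'=2r(V-y^2)$,
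${\cal D}N=\ell^2V/N$ and $r\,d/dr=(r^2/\rho^2){\cal D}$. Hence the quantities
(\ref{curv}) are polynomials, with coefficients independent of $M$, in
$r^2/\rho^2$, $1/N$, $y^2$, $V$ and
\begin{equation}
{\cal D}V=-3V+\frac{V^2T_y}{yT}.
\end{equation}
In case (II), $1/N<\sqrt{Y_*}$ and $y<y_*$, while $V$ and ${\cal D}V$ are
continuous functions of $y$ alone. As $y\to0$, $V=O(y^2)$ and $T_y/T$ is
bounded. As $\delta=y_*-y\to0$, $T$ has a double pole, so $V=O(\delta)$ and
$T_y/T=O(1/\delta)$. Both functions are therefore bounded on $(0,y_*)$.
\emph{In case (II) every scalar polynomial in the Riemann tensor is bounded on
the static solutions, uniformly in $r$ and $M$.}

A regular solution would mean little if a singular one with the same mass and
the same behaviour at infinity stood beside it. We now show that there is none,
without assuming (\ref{lock}). \emph{Consider, in either case, a smooth solution
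given at large $r$ by
\begin{equation}
ds^2=-h(r)\,d\bar t^{\,2}+\frac{dr^2}{f(r)}+r^2d\Omega^2,\qquad
\phi=-\bar t+\chi(r),
\end{equation}
with $h,f\to1$, $r^2h'\to2M$, $r^2f'\to2M$ and $\chi'\to0$ as $r\to\infty$,
where $M\ne0$. Then $M>0$, and the solution is (\ref{sol}), (\ref{static}). So
is any smooth continuation of it to smaller $r$ with the same symmetries.} The
condition on $\phi$ says that its gradient tends to the vacuum value. It is the
same for all masses, and our solution meets it with $\chi'=-ry/h$.

The hypotheses give $Y=1/h-f\chi'^2\to1$. At large $r$ we may therefore use the
coordinates (\ref{metric}), in which nothing depends on $\tau$, and the
expressions (\ref{Es})--(\ref{EJ}) must vanish. From $s^2=h/f$, $u^2=N^2-h$ and
$r^2\psi=1-f$ we have
\begin{equation}\label{fall}
s'=o(r^{-2}),\qquad s=1+o(r^{-1}),\qquad b=o(r^{-1}),\qquad
\psi=\frac{2M}{r^3}\,[1+o(1)] .
\end{equation}
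Write $\lambda_0=8\alpha_0$. If $N\ge1$ at some large $r$, then
$A_2=A_{2N}=A_{3N}=0$ and $D=-\lambda_0\psi/N^2$ there. Equation (\ref{EJ})
would require $\psi h'=0$, which is false. Hence $N<1$ and $B>0$ at large $r$.
For small $B$, (\ref{defA}) gives
\begin{equation}\label{small}
A_{3N}\simeq-4B,\qquad A_{2N}\simeq6B^2,\qquad A_2\simeq-\tfrac32\ell^2B^4,
\qquad\kappa\simeq-\lambda_0,
\end{equation}
where $\simeq$ means that the ratio tends to one. By (\ref{Es}) and
(\ref{fall}), $A_2=\theta h'/(rs^2)-2\psi=o(r^{-3})$. So $B^4=o(r^{-3})$ and
$1-N^2=o(r^{-3/2})$. It follows that
\begin{equation}
\epsilon\equiv r^2k=1-N^2/s^2=o(r^{-1}),\qquad
b^2=\psi-k=\frac{2M}{r^3}\,[1+o(1)].
\end{equation}
Since $b$ is real, this proves $M>0$.

Eliminating $h'$ between (\ref{Es}) and (\ref{EJ}) leaves an algebraic
constraint,
\begin{equation}\label{F}
F(N,b,k)\equiv D\,(2\psi+A_2)+2\theta b\,(A_{2N}+2bA_{3N})=0 .
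\end{equation}
By (\ref{ids}), $F(N,B,0)=0$ identically. At large $r$ we have
$2\psi+A_2\simeq2b^2$, $\theta\simeq2$ and
$D=4B[1+o(1)]-\lambda_0b^2[1+o(1)]$, so (\ref{F}) reads
\begin{equation}\label{branch}
24\,bB^2\,[1+o(1)]=24\,b^2B\,[1+o(1)]+2\lambda_0b^4\,[1+o(1)] .
\end{equation}
The right side is positive, so $b>0$ and $B\ge b\,[1+o(1)]$. The last term is
then negligible, and $B/b\to1$. The sign of the GB coupling matters here. With
the opposite sign, (\ref{branch}) would have a second root
$B\simeq|\lambda_0|b^2/12$.

It remains to show that $k$ vanishes exactly. Where $D\ne0$, (\ref{Eu}) is
equivalent to
\begin{equation}\label{eps}
\epsilon'=2E\,\frac{s'}{s}\,Q,\qquad Q(N,b,k)\equiv1-\frac{2b\theta}{ND},
\end{equation}
and $Q(N,B,0)=0$. Fix a large $r$ and join $(b,k)$ to $(B,0)$ by a straight
segment at fixed $N$. Along it the first coordinate is $B[1+o(1)]$ and the
second is $o(B^2)$. From (\ref{small}) we find there
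\begin{equation}
D\simeq4B,\qquad F_b\simeq-24B^2,\qquad F_k=O(B),\qquad
Q_b=O(1/B),\qquad Q_k=O(1/B).
\end{equation}
Let $C$ stand for various constants. Since $F$ vanishes at both ends of the
segment, the mean value theorem gives $|b-B|\le C|k|/B$, and then
$|Q|\le C|k|/B^2\le Cr|\epsilon|$. With $s'=o(r^{-2})$, (\ref{eps}) yields
$|\epsilon'|\le|\epsilon|/(2r)$ at large $r$. Thus $r\epsilon^2$ is
nondecreasing. It also tends to zero, so $\epsilon\equiv0$ and $b\equiv B$. This
is (\ref{lock}), and (\ref{static}) follows.

To continue inwards, suppose that the two solutions agree for $r>r_1>0$. By
continuity they agree at $r_1$, and the coordinates (\ref{metric}) remain valid
near $r_1$, whether or not it is a horizon. Differentiating (\ref{F}) and using
(\ref{ids}) and (\ref{Zdef}), we get
\begin{equation}
F_b(N,B,0)=\frac{2Z}{N}\Big[2\kappa B-\frac{4(\Theta-1)}{N}\Big]<0,
\end{equation}
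while $D=2B\Theta/N>0$. Near $r_1$ we therefore have $|b-B|\le C|k|$, and
(\ref{eps}) gives $|\epsilon'|\le C|\epsilon|$. As $\epsilon(r_1)=0$, both
$\epsilon$ and $b-B$ vanish on a neighbourhood of $r_1$, and the agreement
extends past it. This completes the proof.

Can the regular black hole actually form? Equation (\ref{transport}) says that
$m$ is constant on shells moving according to $d\rho/dt=-y\rho$. It is the law
of marginally bound dust collapse in flat slicing \cite{ll}, with two changes:
the relation between $y$ and the mean density is (\ref{Z}), and the centre lies
at $\rho=\ell$. Choose any smooth, positive, nonincreasing $Z_0(\rho)$ on
$\rho\ge\ell$ that equals $6M/\rho^3$ for $\rho\ge\rho_1$. Along the shell that
starts at $\rho_0$,
\begin{equation}\label{char}
\frac{dZ}{dt}=3y(Z)\,Z,\qquad
\rho(t,\rho_0)=\rho_0\exp\Big(-\int_0^ty\,dt\Big),\qquad
Z(0,\rho_0)=Z_0(\rho_0).
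\end{equation}
Since $y<1/\ell$, these equations have smooth solutions for all $t\ge0$, with
$\rho\ge\rho_0e^{-t/\ell}$. The flow of $Z$ preserves order, so $Z$, and with it
$y$, is nonincreasing in $\rho_0$. Hence
$\partial\ln\rho/\partial\rho_0\ge1/\rho_0>0$, and shells never cross. At each
time they cover $\rho\ge\ell$ exactly once. Therefore $y$ is a smooth function
of $t$ and $r^2$, and (\ref{sol}) is a smooth solution on
$[0,\infty)\times{\mathbb R}^3$. Shells leave the physical region at
$\rho=\ell$, so no boundary condition is needed at the centre. Along each shell
$y$ increases. The shell $\rho_1$ thus reaches the centre before the time
$\ln(\rho_1/\ell)/y_1$, where $y_1$ is its initial value of $y$, and from then
on $m=M$ everywhere.

The initial slice can be taken free of trapped spheres. Indeed $T\ge2$ gives
$y^2\le Z/3$. Let $Z_0=6M\rho_1^{-3}\zeta(\rho/\rho_1)$, where $\zeta(x)$ is
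smooth, positive and nonincreasing on $x\ge0$ and equals $x^{-3}$ for $x\ge1$.
Then $\rho^2y^2\le(2M/\rho_1)\sup x^2\zeta(x)$, which is less than one when
$\rho_1$ is large. \emph{For every $M>M_c$ there are smooth data without trapped
spheres that evolve smoothly into the regular black hole and coincide with it
after a finite time.} The collapsing profile is a free function, and neither
added matter nor junction conditions are involved. Collapse in the
non-polynomial theories was worked out in \cite{bchm} for thin shells and
homogeneous dust stars.

We can now say precisely what the GB term contributes. Put $\alpha_0=0$ in
(\ref{explicit}). The left side is then less than one, and for $M\ge\ell$ the
curvature $B^2=\tan^2\eta/\ell^2$ diverges at $\rho^3=M\ell^2$. Moreover the
Schwarzschild metric with $Y\equiv1$ becomes a second solution with the same
asymptotics, because $G_2$, $G_{2Y}$ and $G_{3Y}$ vanish at $Y=1$. The dilaton
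self-interactions alone thus give regular solutions of the form (\ref{sol}) only
for small masses, and they leave the singular solution in place. Any
$\alpha_0>0$, however small, extends regularity to all masses and excludes the
singular solution.

These results have limits. The functions $G_2$ and $G_3$ were designed for the
purpose, and they are not analytic at the vacuum value $Y=1$, although the
solutions meet that value only at infinity. The uniqueness theorem concerns
static spherical solutions that approach the vacuum. It does not cover
$\chi'\not\to0$, and it is weaker than the Birkhoff theorem of \cite{bchm}, as
the collapsing solutions show it must be. We have said nothing about what lies
beyond the Cauchy horizon at $t\to\infty$, or about mass inflation there. Above
all, we have not shown stability, and there is reason to doubt it: just above
the vacuum value $G_2\simeq-3(Y-1)^2/(2\ell^2)$, which has the opposite sign to
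the kinetic term of a healthy ghost condensate \cite{ghost}.

The question raised in \cite{dad} therefore has a stronger answer than was
asked for. In four dimensions, and with second order equations, a dilaton
coupled to the GB term can eliminate the central singularity for every mass
and make the regular solution the only static spherical one that approaches the
vacuum. Whether this can be done with a stable dilaton remains open.

\end{document}
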